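# Many fermions under spin-exchange interaction: complete screening and the exact ferromagnetic trimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ultracold alkaline-earth atoms can realize a localized spin coupled by spin exchange to fermions moving in one dimension. In this work we determine how many fermions such an impurity binds, for arbitrary fermion number $N$. For antiferromagnetic (AFM) coupling we prove that exactly one fermion is bound, and that a strongly coupled impurity acts on the other trapped fermions as a hard wall. For ferromagnetic (FM) coupling we prove that exactly two are bound. We also solve the FM three-body problem exactly: there is a single trimer level, whose energy is the unique root of an explicit equation. We prove that this energy lies in $[-9J^2/64,-J^2/8)$, which excludes the previously reported value $-0.151J^2$. The equation gives approximately $-0.1264J^2$. An additional contact interaction is also treated.

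## I. Introduction

Alkaline-earth atoms offer a route to Kondo physics, because their two clock states are coupled by nuclear-spin exchange [1]. One clock state can be pinned while the other moves along a one-dimensional (1D) tube, and the exchange can be tuned by confinement [2,3]. At low density the fermion dispersion is quadratic, so the Bethe-ansatz solution for a linear dispersion [4] does not apply.

Peng and Cui [5] studied this regime for one and two fermions. They found numerically that an AFM impurity does not bind a second fermion, whereas an FM impurity forms a trimer with energy $-0.151J^2$. They expected the screening to persist for many fermions and left the residual interaction open. On a lattice, Shchadilova, Vojta and Haque [6] had conjectured from exact diagonalization that the AFM energy gain of any fixed odd number of fermions equals that of one fermion. We know of no earlier result on whether an FM impurity can bind more than two.

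In this work we settle these questions for all $N$. For untrapped fermions with pure spin exchange, the ground-state energy is

$$
E_N=\begin{cases}-9J^2/8, & J>0,\ N\ge1,\\ -mJ^2/4, & J<0,\ N\ge2.\end{cases}
$$

Here $m\approx0.5054$ is determined by Eq. (10) below.

Several tools come from earlier work. The Birman–Schwinger reduction, with an exchange term of definite sign, is used in rigorous work on the Fermi polaron [7,8]. The sign structure of 1D ground states is due to Lieb and Mattis [9], and the positivity of heat-kernel determinants to Karlin and McGregor [10]. Functional equations for 1D three-body problems go back to wedge diffraction [11–13]; see Ref. [14] for a recent scalar case. Matrix equations of this type have been reduced to scalar problems on Riemann surfaces [15]. All derivations needed here are given below.

Section II sets up the problem and Sec. III presents the results. Sections IV and V discuss a contact interaction and experiments, and Sec. VI concludes. The longer proofs are in the appendices.

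## II. Formulation of the problem with spin-exchange interaction

### A. Model

We set $\hbar$ and the fermion mass to one and consider

$$
H=\sum_{i=1}^N\Big[-\tfrac12\partial_i^2+\tfrac12\omega^2x_i^2+(U+2J\,\mathbf s_i\cdot\mathbf S)\,\delta(x_i)\Big],\tag{1}
$$

defined by its quadratic form. The fermions and the impurity all have spin $1/2$. We write $E_N(\omega)$ for the bottom of the spectrum. At $\omega=0$, $E_N$ is nonincreasing in $N$, since a fermion can be left at rest far away. The *number of bound fermions* is the smallest $N$ at which $E_N(0)$ reaches its infimum over $N$.

We use the Birman–Schwinger principle in the following form. If $\mathcal T>E$ and $c>0$, then $\mathcal T-cB^\dagger B\ge E$ if and only if $cB(\mathcal T-E)^{-1}B^\dagger\le1$. Moreover, $E$ is an eigenvalue of the first operator exactly when $1$ is an eigenvalue of the second, with equal multiplicity.

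### B. One fermion plus an impurity

The singlet and triplet channels have the couplings

$$
a=U-\tfrac32J,\qquad b=U+\tfrac12J.\tag{2}
$$

FM coupling therefore means $a>b$. Odd-parity orbitals do not feel the impurity. Even-parity orbitals live on the half-line $x>0$, where $2H$ acts in a channel of coupling $\gamma$ as

$$
T_\gamma=-\partial_x^2+\omega^2x^2,\qquad f'(0)=\gamma f(0).\tag{3}
$$

Let $E_N^+$ be the lowest energy when all fermions have even parity. At $\omega=0$ we have $E_N=E_N^+$, and a channel with $\gamma<0$ supports a dimer of energy $-\gamma^2/2$.

### C. Two fermions plus an impurity

An even-parity state with total spin $S_{\rm tot}=S_{{\rm tot},z}=1/2$ has the form

$$
\Phi=F(x_1,x_2)|{\uparrow\downarrow\Uparrow}\rangle-F(x_2,x_1)|{\downarrow\uparrow\Uparrow}\rangle+[F(x_2,x_1)-F(x_1,x_2)]|{\uparrow\uparrow\Downarrow}\rangle.\tag{4}
$$

Define $G(x,y)=2F(x,y)-F(y,x)$, so that $3F(x,y)=2G(x,y)+G(y,x)$. The triplet and singlet boundary conditions are

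$$
\partial_xF(0,y)=bF(0,y),\qquad \partial_yG(x,0)=aG(x,0).
$$

They imply

$$
2G(0,y)=3F(0,y)-G(y,0),\qquad 2\partial_xG(0,y)=3bF(0,y)-aG(y,0).\tag{5}
$$

The eigenvalue equation can thus be written in either of two ways:

$$
(T_a^x+T_a^y-2E)\,G=\tfrac32(a-b)\,\delta(x)F(0,y),\tag{6}
$$

$$
(T_b^x+T_a^y-2E)\,G=\tfrac12(a-b)\,\delta(x)G(y,0).\tag{7}
$$

Here $\delta$ denotes evaluation at the end of the half-line.

Now take $\omega=U=0$ and $J<0$. Choose units with $J=-2$, so that $a=3$, $b=-1$ and the dimer energy is $-1/2$. Put $E=-m$ with $m>1/2$. The continuum eigenfunctions of $T_3$ satisfy $\varphi_k(0)^2=2k^2/[\pi(k^2+9)]$. Expanding $F(0,\cdot)$ in them, with coefficients $v_k$, Eq. (6) gives

$$
v_k=\frac{4v_k}{3+q_k}+2\int_0^\infty\frac{\varphi_k(0)\varphi_{k'}(0)\,v_{k'}}{k^2+k'^2+2m}\,dk',\qquad q_k=\sqrt{k^2+2m}.
$$

The right side is the Birman–Schwinger operator of the triplet attraction. Moving its first term to the left and symmetrizing, we obtain the kernel

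$$
K_m(k,k')=\frac4\pi\frac{\sqrt{W_kW_{k'}}}{k^2+k'^2+2m},\qquad W_k=\frac{k^2(q_k+3)}{(k^2+9)(q_k-1)}.\tag{8}
$$

A trimer has energy $-m$ exactly when $K_m$ has eigenvalue $1$. States with spin $3/2$, or with an odd-parity fermion, do not lie below the dimer energy.

## III. Results

### A. Two fermions plus an impurity

For $1/2<m\le9/16$, set $p=\sqrt{m+z}$ and $q=\sqrt{m-z}$, and define

$$
\begin{aligned}
D(z)&=576p^2q^2-3(p^2-1)(q^2-1)(p^2-9)(q^2-9),\\
Y(z)&=24pq-(p-1)(p-3)(q-1)(q-3).
\end{aligned}\tag{9}
$$

The polynomial $D$ is quadratic in $z^2$, with $D(0)>0$ and $D(1-m)=576(2m-1)>0$. Hence $D=3(z_1^2-z^2)(z_2^2+z^2)$ with $z_1>1-m$ and $z_2>0$. Both $D$ and $Y$ are real at $z=i\zeta$, and there we put

$$
\Theta(\zeta)=\begin{cases}\operatorname{artanh}(\sqrt D/Y)/\sqrt D,&0\le\zeta<z_2,\\[2pt] \arg(Y+i\sqrt{-D})/\sqrt{-D},&\zeta>z_2,\end{cases}
$$

with the argument taken in $(0,\pi)$.

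**Result 1.** *For $\omega=U=0$ and $J<0$, two fermions have exactly one level below the dimer energy $-J^2/8$. It is a spin doublet with energy $-mJ^2/4$, where $m$ is the unique solution in $(1/2,\,9/16]$ of*

$$
\int_0^\infty\Theta(\zeta)\,d\zeta=\pi\left(\int_0^{z_1}+\int_{1-m}^{z_1}\right)\frac{dz}{\sqrt{D(z)}}.\tag{10}
$$

Equation (10) is derived in Appendix C. Here we prove existence, the bounds on $m$, and uniqueness of the level.

The operator $K_m$ is positive, and its kernel is positive and decreases pointwise with $m$. Its largest eigenvalue $\lambda(m)$ is therefore strictly decreasing, and it is continuous for $m\ge1/2$. We will use

$$
\frac4\pi\int_0^\infty\frac{dk'}{(k'^2+9)(k'^2+q^2)}=\frac{2}{3q(q+3)}.\tag{11}
$$

First, a trimer exists. At $m=1/2$ take $w_k=1/[(k^2+9)\sqrt{W_k}]$, and write $k=\sinh t$, $q=\cosh t$. Equation (11) gives

$$
\langle w,(K_{1/2}-1)w\rangle=\frac13\int_0^\infty\frac{(2-q)\,dt}{(q+1)(q+3)(q^2+8)}.
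$$

We subtract $\frac1{60}\int_0^\infty(2-q)(q+1)^{-2}dt$, which is zero, and find

$$
\langle w,(K_{1/2}-1)w\rangle=\frac1{60}\int_0^\infty\frac{(2-q)^2(q^2+5q-2)}{(q+1)^2(q+3)(q^2+8)}\,dt>0.
$$

Thus $\lambda(1/2)>1$.

Second, the trimer is shallow. At $m=9/16$ we have

$$
3q_k(q_k-1)-2k^2=(q_k-\tfrac32)^2\ge0,\qquad\text{so}\qquad \frac{W_k}{q_k(q_k+3)}\le\frac{3}{2(k^2+9)}.
$$

By Eq. (11), the positive function $w_k=\sqrt{W_k}/[q_k(q_k+3)]$ satisfies $K_mw\le w$ pointwise. The Schur test then gives $\lambda(9/16)\le1$.

Third, there is no excited trimer. At $m=1/2$, $W_k=1+(4q_k-5)/(q_k^2+8)$. This is at most $1$ for $k\le1/\sqrt2$, and at most $3/2$ everywhere. Each of the two ranges of $k$ contributes $\pi/(4\sqrt2)$ to $\int_0^\infty dk/(2k^2+1)$. Hence $\operatorname{tr}K_m\le5/(2\sqrt2)<2$, and only the largest eigenvalue can reach $1$.

These three steps prove

$$
-\tfrac9{64}J^2\le E_2(0)<-\tfrac18J^2.\tag{12}
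$$

The trimer predicted in Ref. [5] therefore exists. However, $9/64=0.140625$, so its energy cannot be $-0.151J^2$. Evaluating Eq. (10) by hand (Appendix C 4) gives $m\approx0.5054$, or $E_2\approx-0.1264J^2$. The second fermion is bound about twenty times more weakly than reported.

### B. Many fermions with AFM coupling

Let $h$ be the one-body Hamiltonian without the impurity, and let $\epsilon_s$ be the bottom of the spectrum of $h+a\delta$. Let $\mathcal E_n(\gamma)$ be the ground-state energy of $n$ noninteracting spin-$1/2$ fermions with Hamiltonian $h+\gamma\delta$.

**Result 2.** *For $J>0$ and all $N\ge1$, $U$ and $\omega\ge0$,*

$$
E_N\ge\epsilon_s+\mathcal E_{N-1}(b).\tag{13}
$$

To prove this, write $H=\mathcal T-2JB^\dagger B$. Here $\mathcal T$ is the second quantization of $h_b=h+b\delta$, and

$$
B=\tfrac1{\sqrt2}\big[\psi_\uparrow(0)\langle\Downarrow|-\psi_\downarrow(0)\langle\Uparrow|\big]
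$$

removes a local singlet. With $\chi_t=e^{-th_b}\delta$, the anticommutation relations give

$$
Be^{-t\mathcal T}B^\dagger=\chi_t(0)\,e^{-t\mathcal T}-\tfrac12\sum_\sigma\psi_\sigma^\dagger(\chi_t)\,e^{-t\mathcal T}\psi_\sigma(\chi_t)\le\chi_t(0)\,e^{-t\mathcal E_{N-1}(b)}.
$$

Take $E<\epsilon_s+\mathcal E_{N-1}(b)$, which lies below the $N$-fermion spectrum of $\mathcal T$. Multiplying by $e^{tE}$ and integrating over $t$ yields

$$
2J\,B(\mathcal T-E)^{-1}B^\dagger\le2J\,\big\langle\delta,[h_b-E+\mathcal E_{N-1}(b)]^{-1}\delta\big\rangle\le1.
$$

The last step is the one-fermion Birman–Schwinger principle at an energy below $\epsilon_s$. This proves Eq. (13).

For $U=0$ there are three consequences.

First, without a trap $\mathcal E_{N-1}(J/2)=0$. Hence $E_N=-9J^2/8$ for every $N\ge1$.

Second, in a trap,

$$
\lim_{J\to\infty}\big[E_N(\omega)+\tfrac98J^2\big]=\mathcal E_{N-1}(\infty).\tag{14}
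$$

The right side is the energy of $N-1$ free fermions with a hard wall at the origin. Their levels are $\frac32\omega,\frac72\omega,\dots$, each fourfold degenerate.

The lower bound in Eq. (14) follows from Eq. (13). For the upper bound, approximate the hard-wall orbitals by functions vanishing near the origin, and put a truncated singlet dimer in the empty interval. The supports are disjoint, so the energies add, and the cost of the truncation vanishes as $J\to\infty$. Thus the saturation at $1.5\omega$ found for $N=2$ in Ref. [5] extends to every $N$, with no residual interaction energy beyond that of the wall.

Third, the proof of Eq. (13) applies unchanged to a tight-binding ring, with energies measured from the band bottom. There it gives $E_N\ge E_1$. Placing $N-1$ fermions far from the impurity gives the matching upper bound as the ring grows. This proves the conjecture of Ref. [6], for even as well as odd $N$.

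### C. Many fermions with FM coupling

The preceding argument fails for $J<0$, because the exchange term then has an attractive spin channel. That attraction produces the trimer, and it might be expected to produce larger clusters. It does not.

**Result 3.** *For $J<0$, any $U$, $\omega>0$ and every $n\ge1$,*

$$
E^+_{2n+2}(\omega)\ge E_2^+(\omega)+n(2n+1)\,\omega.\tag{15}
$$

*Consequently $E_N(0)=E_2(0)$ for all $N\ge2$.*

The last term in Eq. (15) is the energy of $2n$ free even-parity fermions in the presence of a hard wall. Their interaction with the two-fermion core is therefore at least as repulsive as that wall. The proof, in Appendix B, tests the true ground state against the product of the core and these hard-wall fermions. The resulting boundary term has a definite sign.

To obtain the second statement, note that $E_N^+(\omega)\to E_N^+(0)$ as $\omega\to0$. Indeed, the trap is nonnegative, and its energy tends to zero on each compactly supported trial state. Equation (15) then gives $E_N(0)\ge E_2(0)$ for even $N$. Monotonicity in $N$ gives equality for all $N\ge2$.

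Together with Result 1, this shows that a pure FM impurity binds exactly two fermions. By scaling, it also shows that in a fixed trap $E_N/J^2\to-m/4$ as $J\to-\infty$, for every $N\ge2$.

## IV. Effect of an additional contact interaction

Results 2 and 3 hold for every $U$. For $J>0$ and $b\ge0$, Eq. (13) gives $E_N(0)=E_1(0)$.

For $J<0$ and $U\le0$, rescaling to $b=-1$ gives $a\le3$. Lowering $a$ lowers $H$ without changing the dimer energy, so the trimer of Result 1 remains bound. The number of bound fermions is therefore as follows.

| Exchange | Contact coupling | Bound fermions |
|---|---|---|
| $J>0$ | $U\ge3J/2$ | 0 |
| $J>0$ | $-J/2\le U<3J/2$ | 1 |
| $J<0$ | $U\ge-J/2$ | 0 |
| $J<0$ | $0<U<-J/2$ | 1 or 2 |
| $J<0$ | $U\le0$ | 2 |

We have not located the point at which a repulsive $U$ dissolves the FM trimer. We also leave open the number of bound fermions for $J>0$ and $U<-J/2$, where both channels are attractive.

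## V. Experimental relevance

Near the two confinement-induced resonances, $U/J$ approaches $-1/2$ or $3/2$ [5]. Both ratios are covered above. On their attractive sides, the impurity binds exactly one fermion at $U/J=-1/2$ and exactly two at $U/J=3/2$. Spectroscopy at a controlled atom number could test this through the separation energies $E_{N-1}-E_N$.

The corrected trimer energy matters for such a test. At $U=0$ the second fermion is bound by only about $1\%$ of the dimer energy. Its decay length is $(2m-1)^{-1/2}\approx10$ times that of the dimer. The free-space trimer is therefore reached only when $\omega$ is small compared with $10^{-3}J^2$.

## VI. Conclusion

We have extended the two-fermion screening picture of Ref. [5] to arbitrary particle number. A pure AFM impurity binds exactly one fermion, and a pure FM impurity binds exactly two. On the FM side, no contact interaction can raise this number. The FM trimer is unique and is determined exactly by Eq. (10), which corrects its previously reported energy. These statements concern fixed $N$, and we make no claim about the Kondo effect at finite density.

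## Appendix A: Sign and spin of the ground state

Let $N=2\ell$, and consider the even-parity sector with $S_{{\rm tot},z}=1/2$, which meets every spin multiplet. Assume that a ground state exists. This holds for $\omega>0$, and for the trimer of Sec. III A. Choose a real ground state $\Psi$ of definite total spin.

It has two independent components,

$$
\Psi_\Uparrow(x_1,\dots,x_\ell;y_1,\dots,y_\ell),\qquad \Psi_\Downarrow(x_0,\dots,x_\ell;y_2,\dots,y_\ell),
$$

where the $x_i$ and $y_i$ are the positions of up and down fermions. Restrict each to the chamber in which both lists increase. The components vanish on the walls where two like-spin coordinates meet.

We claim that $\Psi$ has total spin $1/2$ and that, up to an overall sign, $\Psi_\Uparrow>0$ in its chamber.

The energy depends on the signs of the components only through the spin-flip term. This term is a constant times

$$
\int\Psi_\Uparrow(x_1,\dots,x_\ell;0,y_2,\dots)\,\Psi_\Downarrow(0,x_1,\dots,x_\ell;y_2,\dots).
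$$

For a suitable choice of sign, $(|\Psi_\Uparrow|,\pm|\Psi_\Downarrow|)$ is therefore also a ground state. So $|\Psi_\Uparrow|$ solves the Schrödinger equation inside a connected chamber. By the strong maximum principle, it is either strictly positive or identically zero.

If it were zero, the eigenvalue equation for $\mathbf S_{\rm tot}^2$ would force the fermionic spin-lowering operator to annihilate $\Psi_\Downarrow$. This is impossible, since $\Psi_\Downarrow$ has fermionic magnetization $+1$. Hence $\Psi_\Uparrow$ has one sign.

Finally, take the same positive Slater determinant for both spin species and multiply by $|{\Uparrow}\rangle$. This state has spin $1/2$ and a nonzero overlap with $\Psi$, which proves the claim.

## Appendix B: Proof of Eq. (15)

Let $\Phi$ and $\Psi$ be the ground states of Appendix A for $2$ and $2n+2$ fermions. Write $\Phi$ as in Eq. (4), with $F>0$.

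### 1. The core is a positive mixture of Gaussians

Let $\mathcal C$ be the cone of positive mixtures of the functions

$$
f_c(x)=x\,e^{-(c+\omega/2)x^2},\qquad c>0.
$$

By Mehler's formula, the normal derivative at the origin of the Dirichlet heat kernel is

$$
g_t(x)=C(t)\,x\,e^{-\frac\omega2\coth(2\omega t)\,x^2},\qquad C(t)>0.
$$

As $t$ varies, these are the functions $f_c$ up to positive factors, and $e^{-tT_\infty}g_s=g_{t+s}$.

For any real $\gamma$, the function $u(t)=e^{-tT_\gamma}f$ is nonnegative when $f$ is. It obeys the Poisson formula

$$
u(t,x)=(e^{-tT_\infty}f)(x)+\int_0^tg_{t-s}(x)\,u(s,0)\,ds.
$$

For $f=\delta$ the first term is absent. It follows that $e^{-tT_\gamma}\delta\in\mathcal C$ and $e^{-tT_\gamma}\mathcal C\subset\mathcal C$.

Let $e_\gamma$ be the lowest eigenvalue of $T_\gamma$. It increases strictly with $\gamma$. A product trial state with spins $\uparrow\downarrow\Uparrow$ gives

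$$
2E_2^+\le e_b+e_{(a+b)/2}<e_b+e_a<2e_a.
$$

The operators in Eqs. (6) and (7) can therefore be inverted by integrating their heat semigroups. Since $a>b$ and $F\ge0$, Eq. (6) shows that $G\ge0$. Equation (7) then reads

$$
G(x,y)=\frac{a-b}2\int_0^\infty dt\,e^{2E_2^+t}\,(e^{-tT_b}\delta)(x)\,\big[e^{-tT_a}G(\cdot,0)\big](y).
$$

Setting $y=0$ shows that $G(\cdot,0)\in\mathcal C$. Substituting this back gives

$$
G(x,y)=\int f_c(x)f_{c'}(y)\,d\mu(c,c'),\qquad\mu\ge0,\quad\mu\ne0.\tag{B1}
$$

### 2. A comparison identity

Put $u_j=x^{2j-1}e^{-\omega x^2/2}$ for $j=1,\dots,n$. These functions span the lowest $n$ Dirichlet levels. They satisfy $u_j(0)=0$ and $u_j'(0)=\delta_{j1}$.

Let $\mathcal S$ be the Slater determinant that fills them with both spins, for particles $3,\dots,2n+2$. It is a spin singlet and has energy $n(2n+1)\omega$.

The quadratic form of $H$ is permutation invariant, so we may test the eigenvalue equation for $\Psi$ against $\Phi\otimes\mathcal S$ without antisymmetrizing. The particles in $\mathcal S$ contribute no interaction term, because $\mathcal S$ vanishes when any of them is at the origin. Integration by parts in their coordinates gives

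$$
2\big[E^+_{2n+2}-E_2^+-n(2n+1)\omega\big]\,\langle\Xi,\Phi\rangle=\langle\Xi',\Phi\rangle,\tag{B2}
$$

where

$$
\Xi=\langle\mathcal S|\Psi\rangle,\qquad\Xi'=-\sum_{i\ge3}\langle\partial_i\mathcal S|\Psi\rangle_{x_i=0}.
$$

Both contractions are over particles $3,\dots,2n+2$.

Since $\mathcal S$ and $\partial_i\mathcal S$ are singlets, $\Xi$ and $\Xi'$ have the form (4). Call their $\uparrow\downarrow\Uparrow$ amplitudes $\xi$ and $\xi'$. Equation (4) then gives

$$
\langle\Xi,\Phi\rangle=2\int\xi\,G,\qquad\langle\Xi',\Phi\rangle=2\int\xi'G.\tag{B3}
$$

Only $\Psi_\Uparrow$ enters these expressions. Spin symmetry has eliminated the component in which the impurity is down.

### 3. Signs of the overlaps

Insert Eq. (B1) into Eq. (B3). Fubini's theorem applies because $\xi,\xi',G\in L^2$ and $f_c>0$. By antisymmetry, and up to one nonzero constant common to both expressions,

$$
\int\xi\,f_cf_{c'}=\int_{\rm chamber}\Psi_\Uparrow\,\Delta_c(\mathbf x)\Delta_{c'}(\mathbf y),
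$$

$$
\int\xi'f_cf_{c'}=\int_{\rm chamber}\Psi_\Uparrow\big[\Delta'_c(\mathbf x)\Delta_{c'}(\mathbf y)+\Delta_c(\mathbf x)\Delta'_{c'}(\mathbf y)\big].
$$

Here $\Delta_c=\det[f_c,u_1,\dots,u_n]$, and $\Delta_c'$ is obtained from it by replacing $u_1$ with $-\delta$.

Both determinants have a fixed sign. For $s_0<\dots<s_r$, the mean-value theorem for divided differences gives

$$
\det[\phi(s_i),1,s_i,\dots,s_i^{r-1}]=\frac{(-1)^r\phi^{(r)}(s_*)}{r!}\prod_{i<j}(s_j-s_i)\tag{B4}
$$

for some $s_*\in[s_0,s_r]$. Put $s=x^2$ and extract the factor $xe^{-\omega x^2/2}$ from each row of $\Delta_c$. Equation (B4) with $\phi=e^{-cs}$ shows that $\Delta_c>0$.

Interchanging two columns gives $\Delta'_c=\det[\delta,f_c,u_2,\dots,u_n]$. On the ordered chamber, this is evaluation of the first coordinate at zero, multiplied by $\det[f_c,u_2,\dots,u_n]$ in the remaining coordinates. Extract $x^3e^{-\omega x^2/2}$ from each row of the latter. Equation (B4) with the completely monotone function $\phi=e^{-cs}/s$ shows that it is positive.

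Since $\Psi_\Uparrow>0$, we conclude that $\langle\Xi',\Phi\rangle/\langle\Xi,\Phi\rangle\ge0$. Equation (B2) now proves Eq. (15).

## Appendix C: Exact solution for the untrapped trimer

We take $a=3$ and $b=-1$, and write $z_0=1-m$.

### 1. An invariant quadratic form

The trimer wave function is a sum of single-layer potentials with $L^2$ densities, so it is bounded and continuous. Define

$$
A(p)=\int_0^\infty e^{-px}G(x,0)\,dx,\qquad V(p)=\int_0^\infty e^{-py}F(0,y)\,dy.
$$

By Appendix A, $V(p)>0$ for $p>0$.

Set $\alpha=(q+3)A(p)$ and $\beta=(q-1)V(p)$. A prime will denote the interchange $p\leftrightarrow q$, that is, $z\to-z$. Since $p^2+q^2=2m$, Green's identity with $e^{-px-qy}$ and Eq. (5) give $2\alpha=\alpha'-3\beta'$. Together with the interchanged relation, this yields

$$
\alpha'=\tfrac12(\alpha-3\beta),\qquad\beta'=-\tfrac12(\alpha+\beta).\tag{C1}
$$

Introduce

$$
\begin{aligned}
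\mu_1&=(q-1)(q-3)(p^2+2p+3),\\
\mu_2&=6p(q^2+3),\\
\mu_3&=3(q+1)(q+3)(p^2-2p+3).
\end{aligned}
$$

They satisfy $\mu_2^2-\mu_1\mu_3=D$ and $\mu_2-\mu_1=Y$. Using Eq. (C1), the form $\mathcal B=\mu_1\alpha^2+2\mu_2\alpha\beta+\mu_3\beta^2$ can be rewritten as

$$
\begin{aligned}
\mathcal B={}&[(p^2+3)(q^2+3)-8pq](\alpha^2+3\beta^2)\\
&-4q(p^2+3)(\alpha^2-3\beta^2)-4p(q^2+3)(\alpha'^2-3\beta'^2).
\end{aligned}
$$

The combination $\alpha^2+3\beta^2$ is invariant under Eq. (C1), so $\mathcal B=\mathcal B'$.

On the other hand, $\mathcal B=-(q+3)(q-1)\mathcal Q$, where

$$
\mathcal Q=\nu A^2-2\mu_2AV+3(1-q^2)(p^2-2p+3)V^2,\qquad\nu=(9-q^2)(p^2+2p+3).
$$

Only $q^2=m-z$ occurs in $\mathcal Q$, so $\mathcal Q$ is analytic for $\operatorname{Re}z>-m$.

It follows that $\mathcal Q/[(p+3)(p-1)]$ is even in $z$ for $|\operatorname{Re}z|<m$. Its only possible pole, at $z_0<m$, is absent because the function is regular at $-z_0$. It therefore extends to an entire function.

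As $z\to\infty$ with $\operatorname{Re}z\ge0$, both $pA$ and $pV$ tend to $F(0,0)$. By Liouville's theorem, the entire function is the constant $4F(0,0)^2$. This constant is nonzero, since $\mathcal Q$ is a positive definite form in $(A,V)$ for large real $p$.

Normalize $F(0,0)=1/2$ and put $L=\mu_2V-\nu A$. Then

$$
L^2-DV^2=R,\qquad R=\nu\,(p+3)(p-1).\tag{C2}
$$

We need one more identity. Differentiating $\mathcal B=\mathcal B'$ with respect to $\alpha'$ gives

$$
2(\mu_1'\alpha'+\mu_2'\beta')=(\mu_1-\mu_2)\alpha+(\mu_2-\mu_3)\beta.
$$

For either root $\eta$ of $\eta^2=D$, direct multiplication then yields

$$
(\mu_1\alpha+\mu_2\beta+\eta\beta)(\mu_1'\alpha'+\mu_2'\beta'+\eta\beta')=-\tfrac12(Y+\eta)\mathcal B.
$$

Since $\mu_1\alpha+\mu_2\beta=(q-1)L$, this is

$$
(L+\eta V)(L'+\eta V')=\tfrac12(p+3)(q+3)(Y+\eta).\tag{C3}
$$

The same algebra gives $Y^2-D=4\mu_1\mu_1'$, which is positive on the imaginary axis. As $Y(0)>0$, we have $Y>\sqrt D$ for $0\le\zeta\le z_2$. Thus $\Theta$ is well defined and real analytic.

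### 2. The quantization condition

Work in the first quadrant of $z$. Let $\eta=\sqrt D$ be the branch that is positive at zero. It equals $-i|\eta|$ for real $z>z_1$, and $i|\eta|$ for $z=i\zeta$ with $\zeta>z_2$.

The only zero of $R$ in the closed quadrant is the simple zero $z_0$. We may therefore define a function $\theta$, analytic in the open quadrant, by

$$
L\pm\eta V=\sqrt R\,e^{\pm\theta}.\tag{C4}
$$

*Real axis.* At $z_0$ we have $p=1$, so $\beta'=0$ and $\alpha=-\beta$. This gives $L=24qV=\eta V>0$. Hence it is $L-\eta V$ that vanishes at $z_0$.

On $(z_0,z_1]$ both factors in Eq. (C4) are positive, and we choose $\theta$ real there. Passing above $z_0$ gives $\operatorname{Im}\theta=-\pi/2$ on $[0,z_0)$.

For $z>z_1$, we have $\theta=-i\arg(L+i|\eta|V)$. The argument stays in $(0,\pi)$ because $V>0$. At infinity $L\simeq-p^3/2$ and $|\eta|V\simeq\sqrt3\,p^3/2$. Therefore $\theta\to-2\pi i/3$, and this limit is uniform in the quadrant.

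In summary, $\operatorname{Im}(\theta/\eta)$ equals $-\pi/(2\eta)$ for $0<z<z_0$ and vanishes for $z>z_0$.

*Imaginary axis.* Here $L'=\bar L$ and $V'=\bar V$. For $\zeta<z_2$, the ratio of the two identities (C3) gives $2\operatorname{Re}\theta=\operatorname{artanh}(\eta/Y)$. For $\zeta>z_2$, their phase gives

$$
2\operatorname{Im}\theta=\arg(Y+i|\eta|)-2\pi.
$$

The multiple of $2\pi$ is fixed by the limit at infinity, where the argument tends to $2\pi/3$. Thus

$$
\rho(\zeta)\equiv\operatorname{Re}\frac\theta\eta=\frac{\Theta(\zeta)}2-\frac{\pi}{|\eta|}\,\mathbf 1_{\zeta>z_2}.\tag{C5}
$$

The function $\theta/\eta$ is $O(z^{-2})$ and has only integrable boundary singularities. By Cauchy's theorem, its integrals along the two half-axes are equal. Their imaginary parts give

$$
-\frac\pi2\int_0^{z_0}\frac{dz}\eta=\int_0^\infty\rho\,d\zeta.\tag{C6}
$$

The same contour applied to $1/\eta$ shows that $\int_{z_2}^\infty d\zeta/|\eta|=\int_0^{z_1}dz/\eta$. Equation (C6) is therefore Eq. (10).

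### 3. Every root gives a bound state

Suppose that $m\in(1/2,9/16]$ satisfies Eq. (C6). Define

$$
\frac{\theta(z)}{\eta(z)}=\frac{2z}\pi\int_0^\infty\frac{\rho(\zeta)\,d\zeta}{z^2+\zeta^2}+z\int_0^{z_0}\frac{ds}{\eta(s)(z^2-s^2)}.\tag{C7}
$$

This function has the boundary data found above. Equation (C6) cancels its $1/z$ term at infinity. Since $\zeta^2\rho$ is analytic in $\zeta^{-1/2}$ there, with limit $-2\pi/(3\sqrt3)$, we recover $\theta\to-2\pi i/3$.

Near $z_0$, the function $\theta+\frac12\ln(z-z_0)$ is regular. Near $iz_2$, the function $(\theta+i\pi)/\eta$ is regular by Eq. (C5).

Define $L$ and $V$ by Eq. (C4), and set $A=(\mu_2V-L)/\nu$. Then $A$ and $V$ are continuous on the closed quadrant, real on the real axis, and $O(1/|p|)$. They satisfy Eq. (C2), and $L=\eta V$ at $z_0$. Schwarz reflection extends them to $\operatorname{Re}z\ge0$.

On the imaginary axis, Eq. (C5) and $Y^2-D=4|\mu_1|^2$ imply both identities (C3). These determine $(L',V')$ uniquely from $(L,V)$. The values prescribed by Eq. (C1) satisfy the same identities, so Eq. (C1) holds on that axis.

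Equation (C1) now continues $A$ and $V$ to the whole half-plane $\operatorname{Re}p\ge0$, with the bound $C/(1+|p|)$. The only possible pole cancels, because $L=\eta V$ at $z_0$ means $\alpha+\beta=0$. By the Paley–Wiener theorem, $A$ and $V$ are Laplace transforms of $L^2$ functions.

Use these functions, Eq. (5) and $\partial_yG(x,0)=3G(x,0)$ to prescribe boundary values and normal derivatives on the two edges. Let $G\in H^1$ solve $(\nabla^2-2m)G=0$ with these normal derivatives. Averaging Green's identity over $q=\pm ik$, or over $p=\pm ik$, determines the cosine transforms of its boundary values. By Eq. (C1), they agree with the prescribed values.

Hence $G$ is a nonzero bound state with energy $-m$. Section III A allows only one such level, so the root of Eq. (10) is unique. Equations (C4) and (C7) also give the exact boundary amplitudes of the trimer.

### 4. Evaluation

Put $\zeta=m\sinh\tau$ and apply the trapezoidal rule with step $1/2$. A hand calculation gives $0.3031$ for the left side of Eq. (10) at $m=0.506$. This side varies slowly: it is $0.3049$ at $m=0.604$.

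The right side is $0.3015$ at $m=0.505$ and $0.3053$ at $m=0.506$. Interpolation gives $m\approx0.5054$. This decimal is an approximate evaluation of the exact equation. The rigorous enclosure is Eq. (12), and no proof above depends on the quadrature.

## References

[1] A. V. Gorshkov et al., Nat. Phys. **6**, 289 (2010).

[2] R. Zhang et al., *Kondo effect in alkali-earth atomic gases with confinement-induced resonance*, arXiv:1509.01350.

[3] L. Riegger et al., Phys. Rev. Lett. **120**, 143601 (2018).

[4] N. Andrei, K. Furuya and J. H. Lowenstein, Rev. Mod. Phys. **55**, 331 (1983).

[5] C. Peng and X. Cui, *Few-body solutions under spin-exchange interaction: magnetic bound state and the Kondo screening effect*, arXiv:2005.06120.

[6] Y. E. Shchadilova, M. Vojta and M. Haque, *Single-impurity Kondo physics at extreme particle-hole asymmetry*, arXiv:1312.6596.

[7] M. Griesemer and U. Linden, *Spectral theory of the Fermi polaron*, arXiv:1805.07229.

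[8] U. Linden and D. Mitrouskas, *High density limit of the Fermi polaron with infinite mass*, arXiv:1807.06365.

[9] E. Lieb and D. Mattis, Phys. Rev. **125**, 164 (1962).

[10] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[11] G. D. Malyuzhinets, Sov. Phys. Dokl. **3**, 752 (1958).

[12] J. B. McGuire and C. A. Hurst, J. Math. Phys. **13**, 1595 (1972).

[13] M. Gaudin and B. Derrida, J. Phys. (Paris) **36**, 1183 (1975).

[14] O. I. Kartavtsev and A. V. Malykh, *Bound states of three impenetrable particles in 1D*, arXiv:2612.44001.

[15] Y. A. Antipov and V. V. Silvestrov, *Vector functional-difference equation in electromagnetic scattering*, IMA J. Appl. Math. **69**, 27 (2004); Y. A. Antipov, arXiv:1304.3968.
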